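\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{restated}{Theorem}
\renewcommand{\therestated}{\Alph{restated}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wK}{\mathbf{wK4}}
\newcommand{\KF}{\mathbf{K4}}
\newcommand{\fmp}{\textup{\textsc{fmp}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
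\newcommand{\ty}{\mathrm{ty}}
\DeclareMathOperator{\dom}{dom}

\title{Logics Containing wK4: Selection by Counting Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Selection Theorem of Santschi and Vooijs for weakly transitive models, and hence of the finite model property for strongly cofinal subframe logics extending \(\wK\).
The model is cut in advance into definable layers, according to the number of types occurring above a point, and one elementary lemma is applied to each layer.
We also prove their Finite Width Theorem for \(\wK\) without a transfinite construction.
\end{abstract}

\section{Introduction}

Fine~\cite{Fine85} showed that a transitive model can be turned into a finite one by first discarding points and then identifying points, while preserving finitely many given formulas.
Kracht~\cite{Kracht90} observed that the set of points kept is definable.
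These facts give the finite model property (\fmp) for subframe logics over \(\KF\), and they underlie Zakharyaschev's work on canonical formulas and cofinal subframe logics \cite{Zakh92,Zakh96}.
Santschi and Vooijs~\cite{SV26} recently carried the method over to \(\wK\), the logic of weakly transitive frames \cite{Esakia01}.
Our purpose is to give a simpler proof of their Selection Theorem, the terminology for which is recalled in Section~\ref{sec:towards}.

\begin{maintheorem}\label{thm:A}
For every weakly transitive model \(\M\) and every finite set \(\Sigma\) of formulas closed under subformulas, some finite model is the image of \(\M\) under a definable \(\Sigma\)-sub-p-morphism.
\end{maintheorem}

This implies the following result, first obtained by algebraic means \cite{BGJ11,BB12}.

\begin{maintheorem}\label{thm:B}
All strongly cofinal subframe logics containing \(\wK\) have the \fmp.
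\end{maintheorem}

The third main result of \cite{SV26} extends Fine's Finite Width Theorem \cite{Fine74}.
We give a direct proof of it as well, again without assuming a uniform bound on the size of anti-chains.

\begin{maintheorem}\label{thm:C}
If a logic containing \(\wK\) is of finite width, then it is the logic of its conversely pre-well-founded frames. In particular, it is Kripke complete.
\end{maintheorem}

In \cite{SV26}, each stage of the selection passes to a bisimulation quotient, keeps the highest clusters not yet treated, and deletes the points that have become eliminable.
One then has to show that there are enough such clusters and that they are definable.
This takes two auxiliary bisimulations, the second of which is built in three steps and requires a long case analysis \cite[Sections~5 and~6]{SV26}.

We avoid these steps by making two changes.
First, the layers are fixed before anything is selected: the \(n\)-th layer consists of the points that generate a submodel with exactly \(n\) \(\Sigma\)-types.
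Second, we do not look for highest clusters in a layer, but keep all points above which a certain finite set of colours has stopped shrinking.
Termination and definability are then immediate, and the only quotient is taken at the very end.
Irreflexive points inside clusters are handled by adding one bit to each colour, which records whether the point sees its own colour.
The whole construction and its verification make up Section~\ref{sec:construction}.
The other earlier route, \cite[Lemma~5.1]{BGJ11}, finds a finite subalgebra of a relativized algebra, and gives slightly less information about the selected set than Theorem~\ref{thm:A} does (see \cite[Section~1]{SV26}).
Our argument uses no algebra or duality, and does not appeal to any local finiteness theorem.

Several ingredients are known.
Moving up until the set of visible colours is stable goes back to Fine \cite{Fine74,Fine85}, and is central to \cite[Section~5]{SV26}.
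Tuned partitions, which we use to describe finite p-morphic images, are due to Franz\'en; see \cite{Seg73,SS16}.
For transitive frames, Lemma~\ref{lem:top} and its repeated application from the top down appear in Agnew's proof of a criterion for local finiteness \cite[Section~3]{Agnew26}, where no points are discarded and the process need not stop.
Takahashi~\cite{Tak25} also refines a finite quotient rank by rank, for a different notion of rank and again without discarding points.
What we add is the use of the fixed layers for selection, together with the extra bit.
Our proof of Theorem~\ref{thm:C} keeps Fine's three steps (no ascending chains, atomicity, persistence; see also \cite[Chapter~10]{CZ97}), and adapts the definition of atoms and the transfer of valuations from \cite[Section~7]{SV26}.
It needs neither the transfinite selection nor the Hennessy--Milner-like theorem used there, nor Theorem~\ref{thm:A}.

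In canonical models one can instead select maximal points directly, as in \cite{BBF23,KS24}.
Those arguments use canonicity of the logic in place of definability.
Theorem~\ref{thm:A} concerns arbitrary models, which may have no maximal points at all.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:towards} introduces selections and colourings.
Section~\ref{sec:construction} contains the construction.
The three theorems are proved in Section~\ref{sec:theorems}, and Section~\ref{sec:conclusion} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

We use only textbook facts about Kripke semantics, for which see \cite{BdRV01,CZ97}.
Logics are normal and unimodal, with \(\Diamond\) as the primitive modality.

All frames \(\langle X,R\rangle\) in this paper are \emph{weakly transitive}: \(xRyRz\) and \(x\neq z\) imply \(xRz\).
Equivalently, the reflexive closure \(\leq\) of \(R\) is a preorder.
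We write \(x<y\) if \(x\leq y\) and \(y\nleq x\); note that this implies \(xRy\).
\emph{Clusters} are the classes of the equivalence relation \(x\leq y\leq x\).
Upsets and anti-chains are taken with respect to \(\leq\), and \(x\in A\) is \emph{maximal} in \(A\) if there is no \(y\in A\) with \(x<y\).
For \(x\in X\) and \(A\subseteq X\), put
\[
R(x)\coloneqq\{y\mid xRy\},\quad
\up x\coloneqq R(x)\cup\{x\},\quad
\Diamond A\coloneqq\{x\mid R(x)\cap A\neq\emptyset\},\quad
\down A\coloneqq A\cup\Diamond A .
\]
A set \(Y\) \emph{covers} \(A\) if \(A\subseteq\down Y\).
It is \emph{strongly cofinal} if it covers \(X\) and \(\Diamond\Diamond Y\subseteq\Diamond Y\).

Let \(\M\) be a model on \(\langle X,R\rangle\).
The truth sets \(\sem{\varphi}_\M\) of formulas are called \emph{definable}, and \(\M\) is \emph{atomic} if all singletons are definable.
The \emph{\(\Sigma\)-type} \(\ty_\Sigma(x)\) is the set of formulas in \(\Sigma\) true at \(x\).
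We write \(\M\restr Y\) for the restriction of \(\M\) to \(Y\subseteq X\).
The model \emph{validates} \(\varphi\) if \(\sem{\varphi}_\M=X\), and is a \emph{\(\Lambda\)-model} if it validates all formulas of the logic \(\Lambda\).
A \emph{definable variant} of \(\M\) is a model on the same frame that interprets each variable by a set definable in \(\M\).
As logics are closed under substitution, definable variants of \(\Lambda\)-models are \(\Lambda\)-models.
We say that \(\M\) is \emph{over} a set \(\PP\) of variables if all other variables are false everywhere.
Thus a \(\Lambda\)-model refuting \(\varphi\) can always be replaced by one on the same frame over the variables of \(\varphi\).

A logic \(\Lambda\) is a \emph{strongly cofinal subframe logic} if \(\M\restr Y\) is a \(\Lambda\)-model whenever \(\M\) is one and \(Y\) is definable and strongly cofinal.
A frame or model is of \emph{finite width} if it has no infinite anti-chain, and \(\Lambda\) is of \emph{finite width} if each formula outside \(\Lambda\) is refuted in a \(\Lambda\)-model of finite width.
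A frame is \emph{conversely pre-well-founded} if it has no infinite sequence \(x_0<x_1<\cdots\), in which case every set is covered by its maximal points.
It has the \emph{finite cover property} if every set of points is covered by a finite subset of itself.
The following standard fact about well-quasi-orders is needed only for Theorem~\ref{thm:C}.

\begin{lemma}\label{lem:wqo}
A frame has the finite cover property iff it is of finite width and conversely pre-well-founded.
In that case, every non-empty family of upsets has a minimal member.
\end{lemma}
\begin{proof}
Neither an infinite anti-chain nor a sequence \(x_0<x_1<\cdots\) is covered by finitely many of its points.
If neither exists and \(A\subseteq X\), pick one maximal point of \(A\) from each cluster that contains one.
These points cover \(A\) and form an anti-chain, so they are finite in number.

For the second claim, let \(U_0\supseteq U_1\supseteq\cdots\) be upsets with intersection \(U\), and cover \(X\setminus U\) by a finite subset \(C\).
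For large \(n\), the upset \(U_n\) is disjoint from \(C\), hence from \(\down C\), so \(U_n=U\).
\end{proof}

\section{Towards the Construction}\label{sec:towards}

Throughout this section and the next, \(\M\) is a model on \(\langle X,R\rangle\), and definability refers to \(\M\).
Let \(\Sigma\) be a finite set of formulas closed under subformulas.
We first recall the notion from \cite[Section~3]{SV26} that occurs in Theorem~\ref{thm:A}.

\begin{definition}[\(\Sigma\)-sub-p-morphism]
A set \(Y\subseteq X\) is a \emph{\(\Sigma\)-subset} if, for each \(\varphi\in\Sigma\),
\begin{itemize}
\item[(S1)] every \(x\notin Y\) agrees on \(\varphi\) with some point of \(R(x)\cap Y\), and
\item[(S2)] every \(x\in Y\) that agrees on \(\varphi\) with some \(y\) such that \(xRyRx\) also agrees on \(\varphi\) with some point of \(R(x)\cap Y\).
\end{itemize}
A \emph{\(\Sigma\)-sub-p-morphism} from \(\M\) onto \(\N\) is a p-morphism from \(\M\restr Y\) onto \(\N\), where \(Y\) is a \(\Sigma\)-subset.
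It is \emph{definable} if \(Y\) is.
\end{definition}

As in \cite{SV26}, the variables that the p-morphism has to respect are those in \(\Sigma\).
Finitely many others can be accommodated by adding them to \(\Sigma\).
We will obtain sets with a stronger and simpler property.

\begin{definition}[Selection]
Let \(c\) be a function on \(X\).
A \emph{selection for \(c\)} is a union of clusters \(Y\) such that for every \(x\in X\) there is \(y\in Y\) with \(x\leq y\) and \(c(x)=c(y)\).
\end{definition}

Keeping whole clusters lets us pass from \(\leq\) back to \(R\).

\begin{lemma}\label{lem:diamond}
If \(Y\) is a union of clusters and \(A\cap Y\) covers \(A\), then \(\Diamond A=\Diamond(A\cap Y)\).
\end{lemma}
\begin{proof}
Let \(xRy\) with \(y\in A\setminus Y\), and take \(z\in A\cap Y\) with \(y\leq z\).
Then \(y<z\), since \(Y\) is a union of clusters.
Hence \(x<z\), and so \(xRz\).
\end{proof}

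\begin{lemma}\label{lem:selection}
Every selection \(Y\) for \(\ty_\Sigma\) is a strongly cofinal \(\Sigma\)-subset, and \(\M\restr Y\) validates the same formulas of \(\Sigma\) as \(\M\).
\end{lemma}
\begin{proof}
If \(x\notin Y\), then any \(y\in Y\) with \(x\leq y\) lies in \(R(x)\), which gives (S1).
In (S2), the point \(y\) itself lies in \(Y\).
Clearly \(Y\) covers \(X\), and \(\Diamond\Diamond Y\subseteq\Diamond X=\Diamond Y\) by Lemma~\ref{lem:diamond}.
The same lemma gives \(\Diamond\sem{\psi}_\M=\Diamond(\sem{\psi}_\M\cap Y)\) for \(\psi\in\Sigma\), so \(\sem{\psi}_{\M\restr Y}=\sem{\psi}_\M\cap Y\) by induction on \(\psi\in\Sigma\).
The last claim follows, as every \(\Sigma\)-type that occurs in \(X\) occurs in \(Y\).
\end{proof}

Next we introduce the language in which the p-morphism will be built.

\begin{definition}[Colouring]
A \emph{colouring} is a function \(f\) on a subset of \(X\) that has finitely many values and definable fibres.
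For any \(A\subseteq X\), we write
\[
f[A]\coloneqq\{f(x)\mid x\in A\cap\dom f\}.
\]
We call \(f\) \emph{tuned} if \(f(x)=f(y)\) implies \(f[R(x)]=f[R(y)]\).
It \emph{refines} a colouring \(g\) if \(\dom f\subseteq\dom g\) and \(f(x)=f(y)\) implies \(g(x)=g(y)\).
\end{definition}

The domain of a colouring \(f\) is definable.
The maps \(x\mapsto f[R(x)]\) and \(x\mapsto f[\up x]\) are colourings of \(X\), because
\[
i\in f[R(x)]\iff x\in\Diamond f^{-1}(i)
\qquad\text{and}\qquad
i\in f[\up x]\iff x\in\down f^{-1}(i).
\]
We also get a colouring by pairing two colourings on their common domain, by applying a function to the values of a colouring, or by restricting a colouring to a definable set.
These observations account for all definability claims in the next section.

\section{Selection via Ranks}\label{sec:construction}

We begin with the lemma that will be applied to each layer.

\begin{lemma}\label{lem:top}
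Every colouring \(g\) with domain \(D\) is refined by a tuned colouring \(t\) whose domain \(T\) covers \(D\) and is upward closed in \(D\).
\end{lemma}
\begin{proof}
Call \(x\in D\) \emph{repeating} if \(g(x)\in g[R(x)]\).
Define colourings \(e\) and \(s\) of \(D\) by
\[
e(x)\coloneqq
\begin{cases}
\langle g(x),1\rangle&\text{if \(x\) is repeating,}\\
\langle g(x),0\rangle&\text{otherwise,}
\end{cases}
\qquad\qquad
s(x)\coloneqq e[\up x].
\]
Let \(T\coloneqq\{x\in D\mid s[\up x]=\{s(x)\}\}\).
This set is definable and upward closed in \(D\).
It covers \(D\): since \(s\) can only shrink along \(\leq\), any \(y\in\up x\cap D\) with \(s(y)\) of least size lies in \(T\).
For \(x\in T\), put \(t(x)\coloneqq\langle e(x),s(x)\rangle\).
Then \(t\) is a colouring that refines \(g\).

To see that \(t\) is tuned, let \(x\in T\).
The successors of \(x\) in \(D\) lie in \(T\) and have the same value of \(s\) as \(x\), so \(t[R(x)]=e[R(x)]\times\{s(x)\}\).
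It therefore suffices to prove
\[
e[R(x)]=
\begin{cases}
s(x)&\text{if \(x\) is repeating,}\\
s(x)\setminus\{e(x)\}&\text{otherwise,}
\end{cases}
\]
as the right-hand side depends only on \(t(x)\).
We have \(s(x)=e[R(x)]\cup\{e(x)\}\), and if \(x\) is not repeating, then clearly \(e(x)\notin e[R(x)]\).
Suppose that \(x\) is repeating, say \(xRy\) with \(y\in D\) and \(g(y)=g(x)\).
Since \(e(x)\in s(x)=s(y)\), there is \(z\in\up y\cap D\) with \(e(z)=e(x)\).
Either \(y=z\), or \(yRz\) and \(g(y)=g(z)\).
In both cases \(y\) is repeating, so \(e(x)=e(y)\in e[R(x)]\).
\end{proof}

\begin{construction}\label{constr}
Let \(c\) be a colouring of \(X\) with at most \(k\) values.
The \emph{rank} of \(x\in X\) is the number \(r(x)\coloneqq\lvert c[\up x]\rvert\).
The \emph{layers} \(D_n\coloneqq r^{-1}(n)\), for \(1\leq n\leq k\), are definable and partition \(X\).
Since \(c[\up x]\) can only shrink along \(\leq\),
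\begin{equation}\label{eq:rank}
\text{if \(x\leq y\), then \(r(y)\leq r(x)\), with equality only if \(c[\up y]=c[\up x]\).}
\end{equation}
Let \(f_0\) be the empty colouring.
For \(n=1,\dots,k\), apply Lemma~\ref{lem:top} to the colouring
\[
g_n(x)\coloneqq\langle c(x),\,f_{n-1}[R(x)]\rangle\qquad(x\in D_n)
\]
to obtain a tuned colouring \(t_n\) with domain \(T_n\subseteq D_n\).
Tag its values with \(n\), so that they differ from all earlier values, and put \(f_n\coloneqq f_{n-1}\cup t_n\).
The result is the colouring \(f\coloneqq f_k\), with domain \(Y\coloneqq T_1\cup\dots\cup T_k\).
\end{construction}

\begin{proposition}\label{prop:main}
The colouring \(f\) is tuned and refines \(c\), and \(Y\) is a selection for \(c\).
\end{proposition}
\begin{proof}
Suppose \(f(x)=f(y)\).
Then \(x\) and \(y\) lie in the same \(T_n\) and \(t_n(x)=t_n(y)\).
Hence \(g_n(x)=g_n(y)\), and in particular \(c(x)=c(y)\).
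Since successors of \(x\) and \(y\) have rank at most \(n\), and \(t_n\) is tuned,
\[
f[R(x)]=f_{n-1}[R(x)]\cup t_n[R(x)]=f_{n-1}[R(y)]\cup t_n[R(y)]=f[R(y)].
\]

By \eqref{eq:rank}, each cluster lies within a single layer.
As \(T_n\) is upward closed in \(D_n\), it follows that \(Y\) is a union of clusters.
Now let \(x\in X\).
Among the points \(y\geq x\) with \(c(y)=c(x)\), choose one of least rank, say \(n\), and take \(u\in T_n\) with \(y\leq u\).
By \eqref{eq:rank} we have \(c[\up u]=c[\up y]\), so there is \(z\geq u\) with \(c(z)=c(x)\).
The rank of \(z\) is at most \(n\) by \eqref{eq:rank}, and at least \(n\) by the choice of \(y\).
Thus \(z\in\up u\cap D_n\subseteq T_n\subseteq Y\), as required.
\end{proof}

\section{Fine's Theorems over wK4}\label{sec:theorems}

The Selection Theorem is now a matter of unwinding definitions.

\begin{restated}
For every weakly transitive model \(\M\) and every finite set \(\Sigma\) of formulas closed under subformulas, some finite model is the image of \(\M\) under a definable \(\Sigma\)-sub-p-morphism.
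\end{restated}
\begin{proof}
Apply Construction~\ref{constr} to the colouring \(c\coloneqq\ty_\Sigma\).
The set \(Y=\dom f\) is definable, and it is a \(\Sigma\)-subset by Proposition~\ref{prop:main} and Lemma~\ref{lem:selection}.
Define a model \(\N\) over the variables in \(\Sigma\), with the finite domain \(f[Y]\), as follows.
The set of successors of \(f(x)\) is \(f[R(x)]\), and a variable \(p\in\Sigma\) is true at \(f(x)\) iff it is true at \(x\).
This is well defined because \(f\) is tuned and refines \(\ty_\Sigma\), and it says precisely that \(f\) is a p-morphism from \(\M\restr Y\) onto \(\N\).
\end{proof}

\begin{restated}
All strongly cofinal subframe logics containing \(\wK\) have the \fmp.
\end{restated}
\begin{proof}
Let \(\Lambda\) be such a logic, \(\varphi\notin\Lambda\), and \(\Sigma\) the set of subformulas of \(\varphi\).
The canonical model of \(\Lambda\) is weakly transitive, since the axiom \(\Diamond\Diamond p\to p\lor\Diamond p\) of \(\wK\) is Sahlqvist.
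Hence \(\varphi\) is refuted in a weakly transitive \(\Lambda\)-model \(\M\) over the variables of \(\varphi\).
Take \(Y\) and \(\N\) as in the previous proof.
By Lemma~\ref{lem:selection}, \(\M\restr Y\) is a \(\Lambda\)-model refuting \(\varphi\), and so is its finite p-morphic image \(\N\).
\end{proof}

We turn to the Finite Width Theorem.
From now on, \(\PP\) is a finite set of variables.
Call a model \emph{collapsed} if no two distinct points in it are bisimilar.
Atomic models are collapsed, as is the quotient of any model by bisimilarity.

\begin{lemma}\label{lem:collapsed}
Let \(\M\) be a collapsed model over \(\PP\).
Then its clusters are finite.
If \(\M\) is of finite width, then it has the finite cover property.
\end{lemma}
\begin{proof}
Write \(v\coloneqq\ty_\PP\), and let \(x\sim x'\) if \(x\) and \(x'\) share a cluster and \(v(x)=v(x')\).
Suppose that \(x\sim x'\) and \(xRy\), but not \(x'Ry\).
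Then \(y=x'\neq x\), so \(x'Rx\) and \(y\sim x\).
Thus \(\sim\) is a bisimulation, and \(v\) is injective on each cluster.

Now let \(\M\) be of finite width, and let \(D\) be the set of points at which an infinite sequence \(x_0<x_1<\cdots\) starts.
By Lemma~\ref{lem:wqo} it suffices to show that \(D\) is empty, so suppose it is not.
The same lemma applies to the subframe on \(U\coloneqq X\setminus D\), so the family \(\{\up x\cap U\mid x\in D\}\) has a minimal member \(A\).
Among the points \(x\in D\) with \(\up x\cap U=A\), choose one for which \(v[\up x\cap D]\) is minimal, and put \(E\coloneqq\up x\cap D\).
By minimality, \(\up y\cap U=A\) and \(v[\up y\cap D]=v[E]\) for all \(y\in E\).
Moreover, for each \(y\in E\) there is \(y'\in E\) with \(y<y'\), and then \(\up y'\subseteq R(y)\).
Consequently, for all \(y\in E\),
\[
R(y)\setminus E=A\qquad\text{and}\qquad v[R(y)\cap E]=v[E].
\]
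Hence identifying the points of \(E\) with the same value of \(v\), and no others, gives a bisimulation.
So \(E\) is finite.
But \(E\) contains an infinite strictly ascending sequence starting at \(x\), a contradiction.
\end{proof}

Write \(\bar y\) for the \emph{modal class} of \(y\), the set of points satisfying the same formulas as \(y\).
Each definable set is a union of modal classes, and each finite set disjoint from \(\bar y\) is contained in a definable set disjoint from \(\bar y\).

\begin{lemma}\label{lem:atom}
Let \(\M\) have finite clusters and the finite cover property.
If \(y\) is maximal in a definable set \(B\), then \(\bar y\) is definable.
\end{lemma}
\begin{proof}
The set \(B\cap\up y\) lies in the cluster of \(y\), so it is finite.
After removing from \(B\) a definable set disjoint from \(\bar y\), we may therefore assume that \(B\cap\up y\subseteq\bar y\).
Cover \(B\setminus\bar y\) by a finite subset \(C\), and take a definable set \(Z\supseteq C\) disjoint from \(\bar y\).
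The definable set \(B\setminus\down(B\cap Z)\) contains \(y\), hence all of \(\bar y\).
It contains nothing else, since \(B\setminus\bar y\subseteq\down C\subseteq\down(B\cap Z)\).
\end{proof}

\begin{proposition}\label{prop:atomic}
For every model \(\M\) over \(\PP\) of finite width, there is an atomic model \(\N\) over \(\PP\) that has the finite cover property and validates the same formulas.
\end{proposition}
\begin{proof}
Weak transitivity and finite width pass to p-morphic images, so we may assume that \(\M\) is collapsed.
By Lemma~\ref{lem:collapsed}, it then satisfies the hypotheses of Lemma~\ref{lem:atom}.

Let \(W\) be the set of definable modal classes of \(\M\).
For \(a,b\in W\), put \(aSb\) if \(a\) meets \(\Diamond b\); as \(\Diamond b\) is definable, this is equivalent to \(a\subseteq\Diamond b\).
If \(aSbSd\), then \(a\subseteq\Diamond\Diamond d\subseteq d\cup\Diamond d\), so \(S\) is weakly transitive.
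The map \(x\mapsto\bar x\) from \(\bigcup W\) onto \(W\) preserves the relation, so \(\langle W,S\rangle\) inherits the finite cover property.
Let \(\N\) be the model on this frame in which \(p\) is true at \(a\) iff \(a\subseteq\sem{p}_\M\).
We show by induction that, for all formulas \(\psi\),
\begin{equation}\label{eq:truth}
a\in\sem{\psi}_\N\iff a\subseteq\sem{\psi}_\M .
\end{equation}
Only the right-to-left direction for \(\Diamond\psi\) needs an argument.
Let \(x\in a\) and \(xRy\) with \(y\in\sem{\psi}_\M\).
We may take \(y\) to be maximal in \(\sem{\psi}_\M\): if it is not, there is a maximal \(z\) with \(y<z\), and then \(xRz\).
Now \(\bar y\in W\) by Lemma~\ref{lem:atom}, and we have \(aS\bar y\) and \(\bar y\subseteq\sem{\psi}_\M\), so the induction hypothesis applies.

By \eqref{eq:truth}, a formula defining \(a\) in \(\M\) defines \(\{a\}\) in \(\N\), so \(\N\) is atomic.
Every non-empty definable set in \(\M\) has a maximal point, and hence includes a member of \(W\).
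So \eqref{eq:truth} also shows that the two models refute the same formulas.
\end{proof}

\begin{proposition}\label{prop:persistence}
Let \(\M\) be an atomic \(\Lambda\)-model over \(\PP\) with the finite cover property.
Then its frame \(\langle X,R\rangle\) validates \(\Lambda\).
\end{proposition}
\begin{proof}
Let \(\N\) be any model on \(\langle X,R\rangle\), let \(\varphi\in\Lambda\), and let \(\Sigma\) be the set of subformulas of \(\varphi\).
For each \(\Sigma\)-type, cover the set of points having that type in \(\N\) by a finite subset.
Let \(Y\) be the union of the clusters of all the chosen points.
Then \(Y\) is a selection for \(\ty_\Sigma\) in \(\N\), and it is finite by Lemma~\ref{lem:collapsed}.

Partition \(Y\) into singletons, and partition \(X\setminus Y\) according to the value of \(R(x)\cap Y\).
There are finitely many blocks.
They are definable in \(\M\), being Boolean combinations of the sets \(\{y\}\) and \(\Diamond\{y\}\) with \(y\in Y\).
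Let \(h\colon X\to X\) send each point to a fixed representative of its block.
Then \(h\) is the identity on \(Y\), maps \(X\setminus Y\) into itself, and satisfies
\begin{equation}\label{eq:span}
R(h(x))\cap Y=R(x)\cap Y .
\end{equation}
Define \(\M'\) by \(\sem{p}_{\M'}\coloneqq h^{-1}(\sem{p}_\N)\).
This is a definable variant of \(\M\), so it validates \(\varphi\).

We claim that \(\sem{\psi}_{\M'}=h^{-1}(\sem{\psi}_\N)\) for all \(\psi\in\Sigma\).
In the induction, only the step from \(\psi\) to \(\Diamond\psi\) is non-trivial.
Put \(B\coloneqq\sem{\psi}_\N\).
The set \(B\cap Y=h^{-1}(B)\cap Y\) covers \(B\).
It also covers \(h^{-1}(B)\): if \(x\in h^{-1}(B)\setminus Y\), then \(h(x)\in B\setminus Y\) has a successor in \(B\cap Y\), and by \eqref{eq:span} so does \(x\).
Using Lemma~\ref{lem:diamond}, then \eqref{eq:span}, and then Lemma~\ref{lem:diamond} again, we obtain
\[
\Diamond h^{-1}(B)=\Diamond(B\cap Y)=h^{-1}(\Diamond(B\cap Y))=h^{-1}(\Diamond B),
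\]
which proves the claim.

It follows that, in \(\N\), the formula \(\varphi\) is true on the image of \(h\), and in particular on \(Y\).
Since every \(\Sigma\)-type of \(\N\) occurs in \(Y\), the model \(\N\) validates \(\varphi\).
\end{proof}

\begin{restated}
If a logic containing \(\wK\) is of finite width, then it is the logic of its conversely pre-well-founded frames. In particular, it is Kripke complete.
\end{restated}
\begin{proof}
Let \(\Lambda\) be such a logic and \(\varphi\notin\Lambda\).
Then \(\varphi\) is refuted in a \(\Lambda\)-model of finite width over the set \(\PP\) of its variables.
By Proposition~\ref{prop:atomic}, we may take this model to be atomic and to have the finite cover property.
Its frame refutes \(\varphi\), validates \(\Lambda\) by Proposition~\ref{prop:persistence}, and is conversely pre-well-founded by Lemma~\ref{lem:wqo}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

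The construction gives slightly more than Theorem~\ref{thm:A} asks for.
The selected set is a union of clusters, each discarded point sees a single selected point of the same \(\Sigma\)-type, and each fibre of the p-morphism is definable.
Moreover, all that Section~\ref{sec:construction} uses about definable sets is that they form a Boolean algebra closed under \(\Diamond\).
Proposition~\ref{prop:main} therefore holds, with the same proof, for the admissible sets of any weakly transitive general frame.

Ranks are available only when there are finitely many types.
Accordingly, we do not recover the construction of \cite{SV26} for infinite \(\Sigma\), through which Theorems~\ref{thm:A} and~\ref{thm:C} are derived there from a common source.
In our treatment the two proofs are independent, and Lemma~\ref{lem:diamond} is the only lemma they share.

\end{document}
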